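\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\epsilon}

\title{How far is a noetherian Hopf algebra from being affine?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every noetherian Hopf algebra has countable dimension. It is affine if and only if one of its minimal prime factors is a directed union of affine subalgebras having no free left ideal of rank two. This strengthens the theorem of Huang, Tang, Wang and Zhang, which excludes free subalgebras altogether. We also prove that a Hopf subalgebra of a noetherian Hopf algebra is affine and noetherian whenever its simple comodules over the algebraic closure have bounded dimension. In particular, noetherian quasitriangular Hopf algebras are affine. Finally, a noetherian Hopf algebra of subexponential growth is faithfully flat over all its Hopf subalgebras, and these are all affine and noetherian.
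\end{abstract}
\maketitle

\section*{Introduction}

We work over an arbitrary field $\kk$, with algebraic closure $\overline\kk$. Algebras are associative with identity, \emph{affine} means finitely generated as an algebra, and \emph{countable} includes finite. Our references for Hopf algebras and noetherian rings are \cite{Mo93} and \cite{MR01}.

\subsection{Motivation and background}

Molnar proved that a commutative noetherian Hopf algebra is affine \cite{Mol75}. Wu and Zhang asked whether commutativity is needed \cite[Question 5.1]{WZ03}.

\begin{question}\label{que:main}
Must a noetherian Hopf algebra be affine?
\end{question}

Two kinds of partial answer are known. The first restricts the multiplication. Call two elements a \emph{free pair} if they freely generate a free subalgebra. Huang, Tang, Wang and Zhang proved that a noetherian Hopf algebra with no free pair is affine \cite[Theorem 0.2]{HTWZ26}. This covers Hopf algebras that satisfy a polynomial identity (PI) or have subexponential growth. As they point out, it misses the group algebras of polycyclic groups of exponential growth. They also give a sufficient condition that allows free pairs, in terms of the quotient ring of a suitable subalgebra \cite[Proposition 4.2]{HTWZ26}.

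The second kind restricts the comultiplication. Following work of Goodearl and Zhang on the pointed case \cite{GZ17}, Jia and Y.~Zhang reduced Question~\ref{que:main} to the subalgebra generated by the coradical. They answered it when the coradical is a subalgebra, is cocommutative, or generates a commutative algebra \cite{JZ26}.

The question is closely tied to faithful flatness over Hopf subalgebras. This holds for finite-dimensional \cite{NZ89} and cosemisimple \cite{Ch14} Hopf algebras, and for noetherian PI Hopf algebras by \cite{Sk21} together with \cite{HTWZ26}. It fails in general, although it always holds over a semiprime noetherian Hopf subalgebra of finite global dimension \cite{Sk25}.

\subsection{Main results}

By a theorem of Sciandra \cite[Theorem 6.1]{Sc26}, a Hopf algebra that is noetherian on one side has bijective antipode, and so is noetherian on both sides. We use this throughout.

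Call a nonzero algebra $B$ \emph{thin} if it has no free left ideal of rank two. That is, for all $x,y\in B$ there are $a,b\in B$, not both zero, with $ax+by=0$. Algebras without free pairs are thin, and so are left noetherian algebras and amenable algebras (Lemma~\ref{lem:thin}).

\begin{theorem}\label{thm:A}
Let $H$ be a noetherian Hopf algebra and let $P$ be any one of its minimal prime ideals.
\begin{enumerate}
\item The dimension of $H$ over $\kk$ is countable.
\item The following are equivalent.
\begin{enumerate}
\item[(a)] $H$ is affine.
\item[(b)] $H/P$ is affine.
\item[(c)] Every finite subset of $H/P$ lies in a thin affine subalgebra of $H/P$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (1) needs no hypothesis beyond noetherianity. Over an uncountable field it gives the Nullstellensatz for every noetherian Hopf algebra (Corollary~\ref{cor:null}). Part (2) contains \cite[Theorem 0.2]{HTWZ26}, since a free pair in $H/P$ lifts to one in $H$.

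Our second result places no restriction on subalgebras. Call a Hopf algebra $K$ \emph{bounded} if the simple comodules of $K\otimes\overline\kk$ have bounded dimension over $\overline\kk$. For pointed Hopf algebras the bound is $1$.

\begin{theorem}\label{thm:B}
Every bounded Hopf subalgebra of a noetherian Hopf algebra is affine and noetherian. In particular, a bounded noetherian Hopf algebra is affine.
\end{theorem}

This gives a dual counterpart to the PI case of \cite{HTWZ26}.

\begin{corollary}\label{cor:B}
Let $H$ be a noetherian Hopf algebra. If the dual algebra $H^*$ is PI, or if $H$ is quasitriangular, then $H$ and all its Hopf subalgebras are affine and noetherian.
\end{corollary}

We say that $H$ has \emph{subexponential growth} if $\lim_n(\dim U^n)^{1/n}=1$ for every finite-dimensional subspace $U\ni1$. In this case the affineness obtained in \cite{HTWZ26} passes to all Hopf subalgebras.

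\begin{theorem}\label{thm:C}
Let $H$ be a noetherian Hopf algebra of subexponential growth, for instance of finite Gelfand--Kirillov dimension.
\begin{enumerate}
\item $H$ is left and right flat over every right coideal subalgebra.
\item $H$ is left and right faithfully flat over every Hopf subalgebra.
\item Every Hopf subalgebra of $H$ is affine and noetherian.
\end{enumerate}
\end{theorem}

We do not settle Question~\ref{que:main} in general. Section~\ref{sec:comments} describes what remains.

\subsection{Strategy of the proofs}

Section~\ref{sec:prelim} collects the common tools. Theorem~\ref{thm:A} is proved in Section~\ref{sec:thin} by refining the method of \cite{HTWZ26}. We show that a sufficiently large thin subalgebra of a single minimal prime factor supplies common denominators for all of $H$. A thin subalgebra of countable dimension is then found by solving Ore equations with generic coefficients.

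The other two theorems do not use denominators. In Section~\ref{sec:bounded}, a maximum principle for composition factors and a lifting of idempotents show that a bounded Hopf subalgebra $A$ is a direct summand of the $A$-module $H$. In Section~\ref{sec:growth}, we show that multiplication by a nonzero right coideal cannot decrease the dimension of a subspace of $H$. A version of this inequality in higher rank yields flatness.

\section{Retractions, denominators and thin algebras}\label{sec:prelim}

Let $H$ be a Hopf algebra with coproduct $\Delta$, counit $\eps$ and bijective antipode $S$. We use Sweedler notation, and put $A^+=A\cap\ker\eps$ for a subspace $A$. A \emph{Hopf subalgebra} is a subbialgebra $A$ with $S(A)\subseteq A$. Both $H^{\mathrm{op}}$ and $H^{\mathrm{cop}}$ are Hopf algebras with antipode $S^{-1}$.

Comodules are right comodules unless we say otherwise. Let $Y$ be a finite-dimensional comodule with basis $y_j$ and coaction $y_j\mapsto\sum_i y_i\otimes u_{ij}$. We write $Y^*$ and ${}^*Y$ for the dual space with the coactions
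\[
y_j^*\mapsto\sum_i y_i^*\otimes S(u_{ji})
\qquad\text{and}\qquad
y_j^*\mapsto\sum_i y_i^*\otimes S^{-1}(u_{ji}),
\]
respectively. The evaluations $Y^*\otimes Y\to\kk$ and $Y\otimes{}^*Y\to\kk$ are colinear, and $\sum_i y_i\otimes y_i^*\in Y\otimes Y^*$ is coinvariant.

The first lemma is a relative form of the epimorphism criterion \cite[Lemma 1.2]{HTWZ26}.

\begin{lemma}\label{lem:retract}
Let $A\subseteq K$ be subbialgebras of $H$ with $K^+\subseteq HA^+$, and let $\theta\colon H\to Q$ be an algebra map. Suppose that $p\colon H\to Q$ is linear, that $p(1)=1$, and that $p(ha)=p(h)\theta(a)$ for $h\in H$ and $a\in A$. Then $p$ and $\theta$ agree on $K$.
\end{lemma}

\begin{proof}
Put $\lambda(h)=\sum p(h_1)\theta(S(h_2))$. For $a\in A$,
\[
\lambda(ha)=\sum p(h_1)\,\theta\bigl(a_1S(a_2)S(h_2)\bigr)=\eps(a)\lambda(h).
\]
So $\lambda$ vanishes on $K^+$, and $\lambda(x)=\eps(x)1$ for $x\in K$. Hence $p(x)=\sum\lambda(x_1)\theta(x_2)=\theta(x)$.
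\end{proof}

As in \cite{HTWZ26}, a subalgebra $A\subseteq H$ is \emph{pseudo-birational} if for every finite set $X\subseteq H$ there is $0\ne a\in A$ with $aX\subseteq A$. This property passes to larger subalgebras.

\begin{lemma}[{\cite[Lemma 3.1(2)]{HTWZ26}}]\label{lem:HTWZ}
If $A$ is a pseudo-birational subbialgebra of a Hopf algebra $H$ with bijective antipode, then $H=S(A)A$.
\end{lemma}

The next two lemmas are standard.

\begin{lemma}\label{lem:coideal}
Let $A$ be a subbialgebra with $S^{-1}(A)\subseteq A$, and let $V\subseteq A$ be a nonzero right coideal. Then $AV=A$.
\end{lemma}

\begin{proof}
The formula $v=\sum\eps(v_1)v_2$ shows that $\eps(V)\ne0$. Take $v\in V$ with $\eps(v)=1$. Then $1=\sum S^{-1}(v_2)v_1\in AV$.
\end{proof}

An algebra is \emph{amenable} if for every finite-dimensional subspace $U\ni1$ and every $\eta>0$ there is a finite-dimensional subspace $F\neq0$ with $\dim FU\le(1+\eta)\dim F$.

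\begin{lemma}\label{lem:thin}
A nonzero algebra $B$ is thin if it has finite left uniform dimension, if it is amenable, or if it has no free pair.
\end{lemma}

\begin{proof}
Suppose that $x,y\in B$ are left linearly independent. Then $B^2$ embeds in $B$, so the left uniform dimension is infinite. Also $\dim(Fx+Fy)=2\dim F$ for every finite-dimensional $F$, so $B$ is not amenable.

Finally, $x,y$ is a free pair, by the argument of \cite{Ja69}. Indeed, let $f=\alpha+f_1X+f_2Y$ be a nonzero noncommutative polynomial of least degree vanishing at $(x,y)$, where $\alpha\in\kk$. By independence, a nonzero relation without constant term yields a nonzero relation of smaller degree. Applying independence to the relations $Xf$ and $Yf$ shows that $Xf_2$ and $Yf_1$ are relations. They have no constant term and have degree at most $\deg f$. Hence $f_1=f_2=0$, and then $\alpha=0$, a contradiction.
\end{proof}

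\section{Thin subalgebras of a minimal prime factor}\label{sec:thin}

In this section $H$ is noetherian, $P$ is a minimal prime ideal and $N$ is the prime radical. Let $Q$ be the simple artinian quotient ring of $H/P$, and let $\theta\colon H\to Q$ be the natural map.

\subsection{Common denominators}

The use of matrix units and the passage through $N$ in the next proof are adapted from \cite[Lemmas 2.4 and 1.5(3)]{HTWZ26}.

\begin{proposition}\label{prop:denom}
There is a finite set $Z\subseteq H$ such that every subalgebra $A\supseteq Z$ with $\theta(A)$ thin is pseudo-birational.
\end{proposition}

\begin{proof}
By the Faith--Utumi theorem \cite{FU65}, there are matrix units $e_{ij}$ of $Q$, whose centralizer is a division algebra $D$, and an element $0\ne t\in D$ such that $te_{ij}\in\theta(H)$ for all $i,j$. We write each $q\in Q$ as $\sum q_{ij}e_{ij}$ with $q_{ij}\in D$.

Let $\mathcal S=\theta^{-1}(Q^\times)$. This set is multiplicatively closed and does not contain $0$. Let $P'$ be the intersection of the other minimal primes, or $H$ if there are none. Then $\theta(P')$ is a nonzero ideal of $H/P$, so it contains a regular element. Thus there is $z\in P'\cap\mathcal S$, and $zP\subseteq N$.

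Choose a finite-dimensional subcoalgebra $C_0$ containing generators of the left ideal $H^+$. The subbialgebra $A_0=\kk\langle C_0\rangle$ satisfies $HA_0^+=H^+$. Let $Z$ consist of a basis of $C_0$, preimages of the $te_{ij}$, the element $z$, and generators $z_1,\dots,z_m$ of the left ideal $N$. Suppose that $A\supseteq Z$ and that $B=\theta(A)$ is thin.

\emph{Step 1: $T=B\cap D$ is a left Ore domain.}
We have $t=\sum_i te_{ii}\in T$, and for $b\in B$,
\begin{equation}\label{eq:entries}
tb_{ij}t=\sum_l(te_{li})\,b\,(te_{jl})\in T .
\end{equation}
Let $x,y\in T$ be nonzero. As $B$ is thin, $btx+b'ty=0$ for some $b,b'\in B$, not both zero. Taking entries gives $(tb_{ij}t)x+(tb'_{ij}t)y=0$, and for some $i,j$ this relation is nontrivial. By \eqref{eq:entries}, $Tx\cap Ty\ne0$.

\emph{Step 2: denominators modulo $P$.}
Let $D_0\subseteq D$ be the division ring of left fractions of $T$, and put $E=\sum D_0e_{ij}$. Then $B\subseteq E$ by \eqref{eq:entries}. Since $E$ is simple artinian, there is a right $E$-linear retraction $\pi\colon Q\to E$. Lemma~\ref{lem:retract}, applied to $A_0\subseteq H$ and $p=\pi\theta$, gives $\theta(H)\subseteq E$.

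Given a finite set $X\subseteq H$, choose $0\ne r\in T$ with $r\,\theta(x)_{ij}\,t^{-1}\in T$ for all $x\in X$ and all $i,j$. Then
\[
r\theta(x)=\sum_{i,j}\bigl(r\,\theta(x)_{ij}\,t^{-1}\bigr)(te_{ij})\in B.
\]
So a preimage $s_0\in A$ of $r$ lies in $\mathcal S$ and satisfies $s_0X\subseteq A+P$.

\emph{Step 3: denominators in $H$.}
We claim that for every finite $X$ and every $n\ge1$ there is $s\in A\cap\mathcal S$ with $sX\subseteq A+N^n$. For $n=1$ take $s=zs_0$. Suppose that $s$ works for $n$. The left ideal $N^n$ is generated by the products $w$ of $n$ of the elements $z_i$, and these products lie in $A$. Write
\[
sx=a_x+\sum_w h_{x,w}w\qquad(x\in X,\ a_x\in A,\ h_{x,w}\in H).
\]
By the case $n=1$ there is $s'\in A\cap\mathcal S$ with $s'h_{x,w}\in A+N$ for all $x,w$. Then $s'sX\subseteq A+N^{n+1}$, which proves the claim. Since $N$ is nilpotent and $0\notin\mathcal S$, the proposition follows.
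\end{proof}

\subsection{Generic Ore equations}

Over an uncountable field, a finite-dimensional space may give rise to uncountably many equations $ax+by=0$. The next lemma solves them all within one finite-dimensional space.

\begin{lemma}\label{lem:generic}
Every finite subset of a nonzero left noetherian algebra $R$ lies in a thin subalgebra of countable dimension.
\end{lemma}

\begin{proof}
Let $U\subseteq R$ be a subspace with basis $u_1,\dots,u_q$. The polynomial ring $R[\xi_1,\dots,\xi_q,\zeta_1,\dots,\zeta_q]$ is left noetherian, hence thin. So it contains elements $a,b$, not both zero, with
\[
a\sum_i\xi_iu_i+b\sum_i\zeta_iu_i=0 .
\]
Let $U'\subseteq R$ be the span of the coefficients of $a$ and $b$. For $x,y\in U$, consider the linear map
\[
U'\oplus U'\longrightarrow U'U,\qquad (a',b')\longmapsto a'x+b'y .
\]
Its matrix is a specialization of a single matrix over $\kk[\xi,\zeta]$. That matrix has the nonzero vector $(a,b)$ in its kernel, so its minors of size $2\dim U'$ all vanish. Hence the map has nonzero kernel for every $x,y\in U$.

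Now let $U_0$ be spanned by $1$ and the given finite set, and put $U_{n+1}=U_n^2+U_n'$. The union of the $U_n$ is the required subalgebra.
\end{proof}

\subsection{Completion of the proof and a consequence}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $B$ be a thin subalgebra of $H/P$ containing $\theta(Z)$. Let $X\subseteq H$ consist of $Z$ and preimages of a generating set of $B$, and let $C$ be the subcoalgebra generated by $X$. By Proposition~\ref{prop:denom}, $\kk\langle X\rangle$ is pseudo-birational, and hence so is $\kk\langle C\rangle$. By Lemma~\ref{lem:HTWZ}, $C+S(C)$ generates $H$ as an algebra.

By Lemma~\ref{lem:generic} we can always take $X$ countable. Then $C$ has countable dimension, which proves (1). Under condition (c) we can take $X$ finite, so (c) implies (a). Clearly (a) implies (b). Finally, (b) implies (c) because the noetherian algebra $H/P$ is itself thin.
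\end{proof}

\begin{corollary}\label{cor:null}
Let $H$ be a noetherian Hopf algebra over an uncountable field $\kk$.
\begin{enumerate}
\item Every prime ideal of $H$ is an intersection of primitive ideals, and the endomorphism ring of every simple $H$-module is algebraic over $\kk$.
\item If $\kk$ is algebraically closed, then $H\otimes L$ is noetherian for every field extension $L$ of $\kk$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both statements hold for every countably generated noetherian algebra over such a field. For (1) see \cite[Corollary 9.1.8]{MR01}; statement (2) is Bell's theorem \cite{Be07}.
\end{proof}

\section{Bounded Hopf subalgebras}\label{sec:bounded}

In this section $H$ is any Hopf algebra with bijective antipode.

\subsection{A maximum principle}

Let $A$ be a Hopf subalgebra of $H$. For a finite-dimensional $H$-comodule $V$, let $\ell(V)$ be the sum of the dimensions of those composition factors of $V$ that are $A$-comodules, counted with multiplicity. The function $\ell$ is additive on short exact sequences. Since $A$-comodules are closed under tensor products,
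\begin{equation}\label{eq:sub}
\ell(Y\otimes V)\ge\dim Y\cdot\ell(V)
\end{equation}
for every finite-dimensional $A$-comodule $Y$.

When $H$ is cosemisimple, equality follows from duality. In general, duality controls only the subcomodules and quotients of $Y\otimes V$. We reach the other composition factors by maximizing a ratio, a device also used by Skryabin for modules \cite{Sk07}.

\begin{lemma}\label{lem:max}
Suppose that the simple $A$-comodules have bounded dimension. Then equality holds in \eqref{eq:sub}, and $S(A)=A$.
\end{lemma}

\begin{proof}
Fix $V$. For a nonzero finite-dimensional $A$-comodule $Y$ put
\[
\varphi(Y)=\ell(Y\otimes V)/\dim Y .
\]
This number is an average, with positive weights, of the values of $\varphi$ on the composition factors of $Y$. On simple comodules, $\varphi$ takes rational values in $[0,\dim V]$ with bounded denominators. So it attains a maximum $s$ at some simple $Y_0$, and then $\varphi\le s$ everywhere.

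By \eqref{eq:sub}, $\varphi(Y_0^*\otimes Y_0)\ge\varphi(Y_0)=s$. Hence $\varphi$ equals $s$ on every composition factor of $Y_0^*\otimes Y_0$. One of these factors is $\kk$, so $s=\varphi(\kk)=\ell(V)$. This gives equality in \eqref{eq:sub}.

Now let $Y$ be a simple $A$-comodule. Since $Y\otimes{}^*Y$ maps onto $\kk$, the equality gives $\ell({}^*Y)>0$. As ${}^*Y$ is simple, it is an $A$-comodule. Thus $S^{-1}$ maps the coradical of $A$ into $A$. A linear map from a coalgebra to an algebra is convolution invertible if its restriction to the coradical is \cite[Lemma 5.2.10]{Mo93}. So the identity is invertible in $\operatorname{Hom}(A^{\mathrm{cop}},A)$. Its inverse in $\operatorname{Hom}(A^{\mathrm{cop}},H)$ is $S^{-1}|_A$, and therefore $S^{-1}(A)\subseteq A$.
\end{proof}

\subsection{Splitting off a Hopf subalgebra}

\begin{proposition}\label{prop:split}
Let $A$ be a Hopf subalgebra of $H$ whose simple comodules have bounded dimension. Then $A$ is a direct summand of $H$ as a left $A$-module and as a right $A$-module.
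\end{proposition}

\begin{proof}
Since $S(A)=A$, it suffices to treat left modules.

\emph{Step 1: a filtration.}
Let $A'$ be the sum of all finite-dimensional subcoalgebras $C\subseteq H$ with $\ell(C)=0$. Then $\ell$ vanishes on all finite-dimensional subcomodules of $A'$, so $A\cap A'=0$. Every simple subcoalgebra lies in $A$ or in $A'$. If $C_1\subseteq A$ and $C\subseteq A'$ are finite-dimensional subcoalgebras, then $C_1C$ is a quotient comodule of $C_1\otimes C$. So $\ell(C_1C)=0$ by Lemma~\ref{lem:max}, and therefore $AA'\subseteq A'$.

Put $D_0=A\oplus A'$, and define its wedge powers by
\[
D_n=\Delta^{-1}(D_{n-1}\otimes H+H\otimes D_0)=\Delta^{-1}(D_0\otimes H+H\otimes D_{n-1}).
\]
They form an ascending chain of subcoalgebras. Their union is $H$, because $D_0$ contains the coradical. By induction, $AD_n\subseteq D_n$.

For $n\ge1$, the left $A$-module $M=D_n/D_{n-1}$ is a $D_0$-bicomodule. Hence
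\[
M=M_{A,A}\oplus M_{A,A'}\oplus M_{A',A}\oplus M_{A',A'},
\]
where the two indices show where the left and right coactions take their values. Each summand is an $A$-submodule. The first three are Hopf modules over $A$, for the left or the right coaction. The antipode of $A$ is bijective, so these three are free $A$-modules by the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mo93}.

\emph{Step 2: an invariant idempotent.}
The algebra $D_n^*$ is a right $A$-module under $(f\cdot a)(h)=f(ah)$, and
\[
(fg)\cdot a=\sum(f\cdot a_1)(g\cdot a_2).
\]
Call $f$ \emph{invariant} if $f\cdot A^+=0$. Let $e_0\in D_0^*$ equal $\eps$ on $A$ and $0$ on $A'$. It is an invariant idempotent. We extend it inductively to invariant idempotents $e_n\in D_n^*$.

The kernel $J=M^*$ of $D_n^*\to D_{n-1}^*$ has square zero, and $D_n^*$ acts on it on both sides through $D_0^*$. Lift $e_{n-1}$ to an idempotent $e\in D_n^*$. For $a\in A$, the element $\partial(a)=e\cdot a-\eps(a)e$ lies in $J$. Applying $a$ to $e=e^2$ gives $\partial(a)=e\partial(a)+\partial(a)e$. Thus $\partial$ takes values in
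\[
I=eJ(1-e)\oplus(1-e)Je=(M_{A,A'}\oplus M_{A',A})^* .
\]
This is the dual of a free left $A$-module, so it is an injective right $A$-module. The restriction of $\partial$ to $A^+$ is right $A$-linear. Hence there is $x\in I$ with $e\cdot a=x\cdot a$ for all $a\in A^+$. Now $e_n=e-x$ is invariant and extends $e_{n-1}$. It is idempotent because $x^2=0$ and $ex+xe=x$.

\emph{Step 3: the splitting.}
The $e_n$ define an invariant idempotent $e_\infty\in H^*$. The map $\pi(h)=\sum h_1e_\infty(h_2)$ is then an idempotent endomorphism of the left $A$-module $H$, and it preserves each $D_n$. We have $\pi(D_0)=A$, and for $n\ge1$,
\[
\pi(D_n)/\pi(D_{n-1})\cong M_{A,A}\oplus M_{A',A},
\]
which is free. So $A$ is a direct summand of $\pi(H)$, which is a direct summand of $H$.
\end{proof}

\subsection{Finite generation}

For a subcoalgebra $C$ and an interval $I\subseteq\mathbb Z$, let $A_I(C)$ be the subbialgebra generated by the $S^i(C)$ with $i\in I$.

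\begin{lemma}\label{lem:shift}
If $C$ is finite-dimensional and $S(C)\subseteq A_{(-\infty,0]}(C)$, then $A_{[0,\infty)}(C)$ is affine.
\end{lemma}

\begin{proof}
We have $S(C)\subseteq A_{[-m,0]}(C)$ for some $m$. Applying $S^m$ gives $S^{m+1}(C)\subseteq A_{[0,m]}(C)$. So $A_{[0,m]}(C)$ is stable under $S$, and it equals $A_{[0,\infty)}(C)$.
\end{proof}

Only one left ideal of $H$ needs to be finitely generated.

\begin{theorem}\label{thm:bounded}
Let $H$ be a Hopf algebra with bijective antipode and let $K$ be a bounded Hopf subalgebra.
\begin{enumerate}
\item $HI\cap K=I$ for every left ideal $I$ of $K$.
\item $K$ is affine if and only if the left ideal $HK^+$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
Equalities and inclusions of subspaces can be checked after extending scalars to $\overline\kk$. We do this whenever we apply Lemma~\ref{lem:max} or Proposition~\ref{prop:split}.

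(1) A right $K$-linear retraction $H\to K$ maps $HI$ into $I$.

(2) If $K$ is affine, it has a finite set of algebra generators in $K^+$, and this set generates $HK^+$. Conversely, suppose that $HK^+=HC^+$ for a finite-dimensional subcoalgebra $C\subseteq K$. Then $A=A_{[0,\infty)}(C)$ is a bounded Hopf subalgebra with $K^+\subseteq HA^+$. Apply Lemma~\ref{lem:retract} with $\theta$ the identity and $p$ a right $A$-linear retraction onto $A$. This gives $K=A$.

By Lemma~\ref{lem:max}, $S(K)=K$. So $A_{(-\infty,0]}(C)$ lies in $K$, and it is a bounded Hopf subalgebra of $H^{\mathrm{cop}}$. By Lemma~\ref{lem:max} for $H^{\mathrm{cop}}$, it is stable under $S$. Lemma~\ref{lem:shift} now shows that $K$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A bounded Hopf subalgebra is affine by Theorem~\ref{thm:bounded}(2). It is left noetherian by Theorem~\ref{thm:bounded}(1), and hence noetherian.
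\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
It suffices to show that $H$ is bounded. Let $\Delta^{(n)}\colon H\to H^{\otimes n}$ be the iterated coproduct, and let the symmetric group $\mathfrak S_n$ permute the tensor factors. A multilinear identity of degree $n$ for $H^*$ is the same as a linear dependence among the $n!$ maps $\sigma\circ\Delta^{(n)}$ with $\sigma\in\mathfrak S_n$. Such a dependence persists over $\overline\kk$ and restricts to subcoalgebras. The dual of a simple subcoalgebra is then a matrix algebra $M_d(\overline\kk)$ with an identity of degree $n$, which forces $2d\le n$. So $H$ is bounded if $H^*$ is PI.

Suppose that $(H,R)$ is quasitriangular. By Radford's theorem \cite{Ra93}, $R\in H_R\otimes H_R$ for a finite-dimensional Hopf subalgebra $H_R$. For the transposition $\tau=(i,i+1)$ we have $\tau\circ\Delta^{(n)}=R_{i,i+1}\Delta^{(n)}R_{i,i+1}^{-1}$. By induction, every $\sigma\circ\Delta^{(n)}$ has the form $u\Delta^{(n)}u^{-1}$ with $u$ a unit of $H_R^{\otimes n}$. These maps span a space of dimension at most $(\dim H_R)^{2n}$, which is less than $n!$ for large $n$. As in Regev's counting argument \cite{Re72}, it follows that $H^*$ is PI.
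\end{proof}

\section{Hopf algebras of subexponential growth}\label{sec:growth}

In this section $H$ is noetherian of subexponential growth. For every finite-dimensional subspace $U\ni1$ and every $\eta>0$, some power $F=U^n$ with $n\ge1$ satisfies
\begin{equation}\label{eq:folner}
\dim FU\le(1+\eta)\dim F .
\end{equation}
If $U$ is a subcoalgebra, so is $F$.

\subsection{Independent translates}

We need the following estimate of Zhao and Zhou.

\begin{lemma}[{\cite[Theorem 3.2]{ZZ26}}]\label{lem:ZZ}
Let $H$ be a Hopf algebra with injective antipode and finite left uniform dimension $g$. Let $0\ne a\in H$, and let $t_a$ be the tensor rank of $\Delta(a)$. Then $\dim W\le t_a\,g\dim(aW)$ for every finite-dimensional right coideal $W$.
\end{lemma}

We combine it with a standard argument on locally linearly dependent operators; compare \cite{BS99}.

\begin{lemma}\label{lem:indep}
Suppose that $\kk$ is infinite, and let $\Lambda\ne0$ be a finite-dimensional subspace of $H$. There is $\kappa>0$ with the following property. Every subcoalgebra $E$ of sufficiently large finite dimension has a subspace $E_0$, with $\dim E_0\ge\kappa\dim E$, such that multiplication $E_0\otimes\Lambda\to H$ is injective.
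\end{lemma}

\begin{proof}
The numbers $t_{S(a)}$ are bounded for $a\in\Lambda$. So Lemma~\ref{lem:ZZ}, applied to $S(a)$ and $S(E)$, gives $\kappa_0>0$, independent of $E$, such that $\dim Ea\ge\kappa_0\dim E$ for all $0\ne a\in\Lambda$.

Take $E_0\subseteq E$ maximal such that $E_0\otimes\Lambda\to H$ is injective. Let bars denote images in $H/E_0\Lambda$. Choose $w\in E$ with $\dim\overline{w\Lambda}$ maximal, and let $\overline{wa_1},\dots,\overline{wa_j}$ be a basis of $\overline{w\Lambda}$. By the maximality of $E_0$ there is $0\ne a\in\Lambda$ with $\overline{wa}=0$.

We claim that $\overline{Ea}\subseteq\overline{w\Lambda}$. Suppose that $\overline{w'a}\notin\overline{w\Lambda}$ for some $w'\in E$. Then, for all but finitely many scalars $\alpha\ne0$, the vectors
\[
\overline{(w+\alpha w')a_1},\ \dots,\ \overline{(w+\alpha w')a_j},\qquad
\overline{w'a}=\alpha^{-1}\overline{(w+\alpha w')a}
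\]
are linearly independent. This contradicts the choice of $w$, and proves the claim. It follows that
\[
\kappa_0\dim E\le\dim Ea\le(\dim E_0+1)\dim\Lambda .
\]
So $\kappa=\kappa_0/(2\dim\Lambda)$ works.
\end{proof}

\subsection{The main inequality}

We regard $H^r$ as a left module and a right comodule coordinatewise. The next proof maximizes a Harder--Narasimhan type function on subspaces. Related maximization arguments occur in Bartholdi's work on amenability of cocommutative Hopf algebras \cite{Ba26}.

\begin{proposition}\label{prop:ineq}
Let $V\subseteq H^r$ be a finite-dimensional subcomodule with $HV=H^r$. Then
\[
\dim GV\ge r\dim G
\]
for every finite-dimensional subspace $G\subseteq H$.
\end{proposition}

\begin{proof}
We may replace $H$ by the Hopf algebra $H\otimes\kk(t)[x]$ over $\kk(t)$, with $x$ primitive. This preserves the hypotheses and the dimensions in question. So we assume that $\kk$ and $\dim H$ are infinite.

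Suppose that the inequality fails, and let $G_0$ be a counterexample of least dimension. Put $\gamma=1/(2\dim G_0)$. For a finite-dimensional subspace $X$ of a right $H$-module $M$, let $XV\subseteq M^r$ be the span of the vectors $xv$ with $x\in X$ and $v\in V$, and set
\[
\Phi(X)=(r-\gamma)\dim X-\dim XV .
\]
For a finite-dimensional subspace $F\subseteq H$, let $\mu(F)\ge0$ be the maximum of $\Phi$ on the subspaces of $F$.

\emph{Step 1: three properties of $\Phi$.} All spaces below are finite-dimensional.
\begin{enumerate}
\item[(a)] If $X\subseteq X'$, then $|\Phi(X')-\Phi(X)|\le(r+\dim V)\dim(X'/X)$.
\item[(b)] Let $H$ act on the first factor of $H\otimes W$, where $W$ is a vector space. If $X\subseteq F\otimes W$, then $\Phi(X)\le\mu(F)\dim W$.
\item[(c)] If $X,Y\subseteq M$ and $X'=X+YG_0$, then $\Phi(X')\ge\Phi(X)+\gamma\dim(X'/X)$.
\end{enumerate}

Property (a) is clear. For (b), choose a complete flag in $W$, and let $X_i\subseteq F$ be the graded pieces of $X$. The graded pieces of $XV$ contain the spaces $X_iV$, so $\Phi(X)\le\sum_i\Phi(X_i)$.

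For (c), induction on $\dim Y$ reduces us to $Y=\kk y$. Put $G'=\{b\in G_0\mid yb\in X\}$ and $j=\dim(G_0/G')=\dim(X'/X)$. We may assume that $j>0$. The space $X'V/XV$ is a quotient of $G_0V/G'V$. By the minimality of $G_0$, the latter has dimension at most $rj-1$. Hence $\Phi(X')-\Phi(X)\ge1-\gamma j\ge\gamma j$.

\emph{Step 2: choices.}
Fix $0\ne b\in G_0$, and write $\Delta(b)=\sum_{i=1}^d m_i\otimes c_i$ with the $c_i$ linearly independent. The $m_i$ span a nonzero right coideal. By Lemma~\ref{lem:coideal} there are $h_i\in H$ with $\sum_i h_im_i=1$.

Choose a finite-dimensional subcoalgebra $U$ containing $1$, $G_0$, the $h_i$ and the coordinates of all elements of $V$. Take it so large that $UV$ contains the standard basis of $H^r$.

Let $0<\eta<1$. By \eqref{eq:folner} we can choose nonzero finite-dimensional subcoalgebras $F$, and then $E$, such that
\[
\dim FU\le(1+\eta)f,\qquad \dim E(U+F)\le(1+\eta)e,
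\]
where $f=\dim F$ and $e=\dim E$. Since $\dim H$ is infinite, we can take $e$ large enough for Lemma~\ref{lem:indep} to apply to $\Lambda=\sum_i\kk c_i$. The constants implied by $O(\cdot)$ below do not depend on $\eta$, $F$ or $E$. Finally, choose $G\subseteq F$ with $\Phi(G)=\mu(F)$.

\emph{Step 3: $G\otimes E$ nearly maximizes $\Phi$.}
Let $M=H\otimes H$, with the diagonal right action. The map
\[
\beta\colon H\otimes H\to M,\qquad \beta(x\otimes w)=\sum x_1\otimes wx_2,
\]
is an isomorphism of right modules when $H$ acts on the first factor of the source. Its inverse sends $x\otimes w$ to $\sum x_1\otimes wS^{-1}(x_2)$.

The space $\Omega=FU\otimes E(U+F)$ contains $\beta(F\otimes E)$ with codimension $O(\eta fe)$. By (a) and (b),
\begin{equation}\label{eq:upper}
\Phi(X')\le\mu(F)e+O(\eta fe)\qquad\text{for every subspace }X'\subseteq\Omega .
\end{equation}
Put $X=G\otimes E\subseteq M$. Since $V$ is a subcomodule, $XV\subseteq GV\otimes EU$. Therefore
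\begin{equation}\label{eq:lower}
\Phi(X)\ge\mu(F)e-O(\eta fe).
\end{equation}

\emph{Step 4: $G$ nearly fills $F$.}
The space $X'=X+(F\otimes E)\Delta(G_0)$ lies in $\Omega$. By (c), \eqref{eq:upper} and \eqref{eq:lower}, we have $\dim(X'/X)=O(\eta fe)$. So the map
\[
F\otimes E\to(H/G)\otimes H,\qquad x\otimes w\mapsto\sum_i(xm_i+G)\otimes wc_i,
\]
has rank $O(\eta fe)$.

Let $E_0$ be as in Lemma~\ref{lem:indep}. The sum of the spaces $E_0c_i\cong E_0$ is direct. Restrict the map to $F\otimes E_0$ and project onto $(H/G)\otimes E_0c_i$. This gives
\[
\kappa e\cdot\dim\bigl((Fm_i+G)/G\bigr)=O(\eta fe)\qquad(1\le i\le d).
\]
Hence the image of each $FUm_i$ in $H/G$ has dimension $O(\eta f)$. Since $F\subseteq\sum_iFh_im_i\subseteq\sum_iFUm_i$, we obtain $\dim(F/G)=O(\eta f)$.

By (a) it follows that $\Phi(FU)\ge\Phi(G)-O(\eta f)\ge-O(\eta f)$. On the other hand, $FUV$ contains $F^{\oplus r}$, so
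\[
\Phi(FU)\le(r-\gamma)(1+\eta)f-rf=-\gamma f+O(\eta f).
\]
For small $\eta$ these two bounds contradict each other.
\end{proof}

\subsection{Flatness}

Let $A$ be a right coideal subalgebra, that is, a subalgebra with $\Delta(A)\subseteq A\otimes H$. A \emph{relative Hopf module} is a left $A$-module and $H$-comodule $M$ whose coaction sends $am$ to $\sum a_1m_0\otimes a_2m_1$. An example is $A\otimes W$ for a comodule $W$, with the action on the first factor and the tensor product coaction. The functor $M\mapsto\overline M=M/A^+M$ is right exact.

\begin{lemma}\label{lem:exact}
The functor $M\mapsto\overline M$ is exact on relative Hopf modules.
\end{lemma}

\begin{proof}
Suppose first that a relative Hopf module $L$ is generated by a finite-dimensional subcomodule $V$. We claim that
\begin{equation}\label{eq:rank}
\dim GV\ge\dim\overline L\cdot\dim G
\end{equation}
for every finite-dimensional subspace $G\subseteq A$. The map
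\[
\psi\colon L\to\overline L\otimes H,\qquad \psi(m)=\sum\overline{m_0}\otimes m_1,
\]
is $A$-linear and colinear, where the target has the action and coaction of $H$. Moreover $\overline m\otimes1=\sum S^{-1}(m_1)\psi(m_0)$, so $H\psi(V)=\overline L\otimes H$. Thus \eqref{eq:rank} follows from Proposition~\ref{prop:ineq}, applied to $\psi(V)$.

Next suppose that $L=AV$ is a subobject of $A\otimes W$, with $W$ finite-dimensional, and let $L'$ be the quotient. Choose a finite-dimensional subspace $U\subseteq A$ with $1\in U$ and $V\subseteq U\otimes W$. Given $\eta>0$, take $G=U^n$ with $\dim GU\le(1+\eta)\dim G$. The space $GU\otimes W$ contains $GV\subseteq L$, and its image in $L'$ contains the image of $G\otimes W$. Applying \eqref{eq:rank} to $L$ and $L'$ gives
\[
(\dim\overline L+\dim\overline{L'})\dim G\le(1+\eta)\dim G\cdot\dim W .
\]
So $\dim\overline L+\dim\overline{L'}\le\dim W$. Since $\overline L\to W\to\overline{L'}\to0$ is exact, the map $\overline L\to W$ is injective.

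Finally, let $M'\subseteq M$ be any relative Hopf modules, and let $x\in M'\cap A^+M$. Lift $x$ along the multiplication $A\otimes M\to M$ to an element $\tilde x\in A^+\otimes M$. Let $V$ be the subcomodule generated by $\tilde x$. Then $AV\subseteq A\otimes W$ for a finite-dimensional subcomodule $W\subseteq M$. By the previous paragraph, $\tilde x\in A^+V$. The image of $V$ lies in $M'$, so $x\in A^+M'$. Hence $\overline{M'}\to\overline M$ is injective.
\end{proof}

The passage from relative Hopf modules to flatness follows Masuoka and Wigner \cite{MW94}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) For a left $A$-module $N$, the space $N\otimes H$ is a relative Hopf module with the diagonal action and the coaction of $H$. There is a natural isomorphism
\begin{equation}\label{eq:tensor}
\overline{N\otimes H}\cong H\otimes_AN,\qquad \overline{n\otimes h}\mapsto S^{-1}(h)\otimes n .
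\end{equation}
It is well defined because $\sum S^{-1}(a_2)a_1=\eps(a)1$. Its inverse $h\otimes n\mapsto\overline{n\otimes S(h)}$ is well defined because $an\otimes h=\sum a_1\cdot(n\otimes S(a_2)h)$. By Lemma~\ref{lem:exact}, $H$ is a flat right $A$-module. The same result for $H^{\mathrm{op}}$ gives flatness on the left.

(2) and (3). Suppose first that $A$ is a subbialgebra with $S^{-1}(A)\subseteq A$. Let $M\ne0$ be a relative Hopf module, and let $Y\neq0$ be a finite-dimensional subcomodule with basis $y_i$. The map
\[
A\to M\otimes Y^*,\qquad a\mapsto\sum_i ay_i\otimes y_i^*,
\]
is a nonzero morphism of relative Hopf modules, where $A$ acts on the factor $M$. Its kernel is a proper left ideal of $A$ and a right coideal, so it is zero by Lemma~\ref{lem:coideal}. By Lemma~\ref{lem:exact}, $\kk=\overline A$ embeds in $\overline M\otimes Y^*$. Thus $\overline M\ne0$. By \eqref{eq:tensor}, $H$ is a faithfully flat right $A$-module.

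Now let $K$ be a Hopf subalgebra. The previous paragraph applies to $K^{\mathrm{op}}\subseteq H^{\mathrm{op}}$, so $H$ is a faithfully flat left $K$-module. Hence $K$ is right noetherian. By Sciandra's theorem $K$ is noetherian and $S(K)=K$. So the previous paragraph also gives faithful flatness on the right. Finally, $K$ has no free pair, so it is affine by \cite[Theorem 0.2]{HTWZ26} or Theorem~\ref{thm:A}.
\end{proof}

\section{Comments, examples and questions}\label{sec:comments}

\subsection{The scope of the hypotheses}

\begin{example}\label{ex:poly}
Let $\Gamma$ be a polycyclic group containing a free subsemigroup on two elements $x,y$, as in \cite[Example 4.1]{HTWZ26}. Let $H_0$ be a finite-dimensional Hopf algebra. Then $\kk\Gamma\otimes H_0$ is noetherian and bounded, and it contains a free pair. If the coradical of $H_0$ is not a subalgebra, then neither is that of $\kk\Gamma\otimes H_0$. So the hypothesis of Theorem~\ref{thm:B} allows both features at once.
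\end{example}

\begin{example}
The growth hypothesis cannot be dropped from Theorem~\ref{thm:C}(1). In the notation of Example~\ref{ex:poly}, the subbialgebra $A=\kk\langle x,y\rangle$ of $H=\kk\Gamma$ contains the free left ideal $Ax\oplus Ay$. If $H$ were a flat right $A$-module, then $H^2$ would embed in $H$. This is impossible, since $H$ is noetherian.
\end{example}

\begin{example}
Boundedness cannot be dropped from Theorem~\ref{thm:bounded}(2). The free Hopf algebra on the $2\times2$ matrix coalgebra $C$ has an antipode that is injective but not surjective. Its direct limit $H$ along $S^2$ has bijective antipode; see \cite{Sch00}. As a strictly ascending union of subalgebras, $H$ is not affine. However, $H$ is generated by the $S^i(C)$ with $i\in\mathbb Z$, so $H^+=HC^+$ by the computation in \cite[Example 4.3]{HTWZ26}.
\end{example}

\subsection{Related questions}

A counterexample to Question~\ref{que:main} would have countable dimension, and would have simple comodules of arbitrarily large dimension over $\overline\kk$. In each of its minimal prime factors, every sufficiently large affine subalgebra would contain a free left ideal of rank two.

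For domains, it would be enough to exclude such left ideals from Hopf subalgebras.

\begin{question}\label{que:ore}
Is every Hopf subalgebra of a noetherian Hopf domain a left Ore domain?
\end{question}

Suppose that the answer is yes, and let $H$ be a noetherian Hopf domain. Let $C$ be a finite-dimensional subcoalgebra containing the set $Z$ of Proposition~\ref{prop:denom}. Then $A_{[0,\infty)}(C)$ and $A_{(-\infty,0]}(C)$ are thin, being Hopf subalgebras of $H$ and $H^{\mathrm{cop}}$. By Proposition~\ref{prop:denom} and Lemma~\ref{lem:HTWZ}, both equal $H$. So $H$ is affine by Lemma~\ref{lem:shift}.

The proof of Lemma~\ref{lem:max} needs a supremum to be attained, and it does not extend to slowly growing dimensions. A positive answer to our last question would cover both the bounded case and the case of subexponential growth.

\begin{question}
Let $H$ be a noetherian Hopf algebra over an algebraically closed field. Suppose that, for every finite-dimensional comodule $V$, the largest dimension of a composition factor of $V^{\otimes n}$ grows subexponentially in $n$. Is $H$ affine?
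\end{question}

\end{document}
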